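\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}\nolimits}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\hC}{{\widehat{C}}}
\newcommand{\us}{{\underline{s}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Variational Formulas via the Area Theorem]{Variational Formulas for Abelian Differentials via the Area Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Norton \cite{HN20} on smoothing a stable differential in plumbing coordinates. We take the smoothing to be the holomorphic differential with the same $A$-periods. One identity, the area theorem on the normalization of the nodal curve, then yields both the $L^2$-bound and the convergence of the explicit series.

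The proof works on the whole unit polydisc of plumbing parameters, has constants independent of the moduli of the curve, and gives a matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $C$ be a stable complex curve with $n$ nodes, and let $C_v$ be the components of its normalization. Each node has two preimages $q_e$ and $q_{-e}$, at which we fix local coordinates $z_e$ and $z_{-e}$, scaled so that all the closed unit discs are disjoint. Given \emph{plumbing parameters} $\us=(s_e)$, where $s_e=s_{-e}$, one deletes the discs $U_e=\{|z_e|<\sqrt{|s_e|}\}$ and joins their boundary circles, the \emph{seams}, by the rule $z_ez_{-e}=s_e$. The result is a smooth curve $C_\us$. We put $|\us|:=\max_e|s_e|$.

A stable differential $\Omega$ on $C$ usually takes different values on the two sides of a seam. The \emph{jump problem} asks for a holomorphic correction $\eta=\{\eta_v\}$, defined outside the discs, such that $\Omega_\us=\Omega+\eta$ is a holomorphic differential on $C_\us$.

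\subsection{Motivations}
The main theorem of Hu and Norton \cite[Theorems~1.1 and~3.3]{HN20} solves this problem by an explicit series and bounds the solution in $L^2$. Their expansions of periods rest on it, and it has since been applied to Teichm\"uller curves \cite{AN19} and to the Torelli map \cite{Dra26}.

Their proof starts from the series. They estimate its terms on the seams by means of the Cauchy kernels, verify that the jumps of the terms telescope, and finally convert the estimates on the seams into an $L^2$-bound. Our aim is a proof that needs none of these three steps.

\subsection{Results and structure of the paper}
Let $\xi_e^{(0)}$ be the holomorphic part of $\Omega$ in the coordinate $z_e$, and put
\begin{equation}\label{data}
m:=\min_e\ord_{q_e}\xi_e^{(0)},\qquad
|\xi^{(0)}|_1:=\max_e\max_{|z_e|=1}\bigl|\xi_e^{(0)}/dz_e\bigr|.
\end{equation}
We write $U$ for the union of the discs $U_e$, and $\hC$ for its complement in the normalization. The $L^2$-norm over a region $D$ is denoted by $\|\cdot\|_D$.

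\begin{thm}[=Theorems \ref{main} and \ref{series}]\label{thm_intro}
Let $\Omega$ be a stable differential on $C$, and let $0<|s_e|<1$ for all $e$.
\begin{enumerate}
\item The jump problem for $\Omega$ has exactly one solution $\eta$ with vanishing $A$-periods. It satisfies
$$
\frac{1-|\us|}{1+|\us|}\,\|\xi^{(0)}\|_U^2\;\leq\;\|\eta\|_{\hC}^2\;\leq\;\frac{1+|\us|}{1-|\us|}\,\|\xi^{(0)}\|_U^2 .
$$
In particular $\|\eta_v\|_{L^2}\leq\sqrt{6\pi n}\,|\us|^{(1+m)/2}\,|\xi^{(0)}|_1$ for $|\us|\leq 1/2$, and $\Omega_\us\to\Omega$ as $\us\to0$, uniformly on compact sets that avoid the nodes.
\item The solution is the sum of the Hu--Norton series $\sum_{k\geq1}\eta^{(k)}$, recalled in \eqref{terms}. The remainder after $N$ terms has $L^2$-norm at most $|\us|^N\|\xi^{(0)}\|_U/(1-|\us|)$.
\end{enumerate}
\end{thm}

This contains the theorem of \cite{HN20}, in which $|\us|$ is sufficiently small, the constant is unspecified, and there is no lower bound.

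We start from the solution instead of the series. The differential $\Omega_\us$ needs no construction, because a compact Riemann surface carries exactly one holomorphic differential with given $A$-periods. Let $\xi_e$ be the holomorphic part of its Laurent series in $z_e$. The area theorem (Lemma~\ref{area}), applied once on the seams and once on the unit circles, gives
$$
\|\eta\|_{\hC}^2=\|\xi\|_U^2-\|\xi-\xi^{(0)}\|_U^2,
\qquad
\|\xi-\xi^{(0)}\|_U\leq|\us|\,\|\xi\|_U .
$$
Part (1) follows by the triangle inequality, with no kernel and no iteration. The Cauchy kernels enter only in part (2), where they define the series, and they are never estimated: the same lemma shows that the remainder tends to zero.

Section~\ref{sec:notation} fixes the notation and states the two textbook facts on which part (1) depends. Section~\ref{sec:main} contains the proof.

\subsection{Prior work}
Curves with one node were treated by Fay \cite{Fay73} and Yamada \cite{Yam80}. Yamada also begins with a differential on the plumbed surface and compares it with its limit in the Dirichlet norm. Building on his work, Mason and Tuite \cite[\S3.2]{MT07} write the expansion at a separating node as a geometric series of infinite matrices, convergent on the full disc of plumbing parameters.

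For arbitrary stable curves, the iteration with the Cauchy kernels of the components is due to Grushevsky, Krichever and Norton \cite{GKN19}, and was adapted to $A$-normalized differentials in \cite{HN20}. The operators in Section~\ref{subsec:series} and their local expression \eqref{local} come from \cite{HN20}. For curves of compact type, Chen \cite[\S3.2]{Che26} derives expansions to any finite order by matching Laurent coefficients across the nodes. The existence and convergence of $\Omega_\us$ can also be deduced from the local freeness of the extended Hodge bundle (see \cite{Mas76,HK14}), a deeper result that we do not use.

The ideas behind Lemma~\ref{area} are classical. It is a form of Gronwall's area theorem, and its consequence on the unit circles is an inequality of the type found by Grunsky \cite{Gru39}. For such inequalities in higher genus see \cite[Theorem~5]{Yam80}, as well as Schippers and Staubach \cite{SS25} and the work of Shirazi discussed there. Comparing differentials with equal $A$-periods through the bilinear relations is familiar from the theory of quasiconformal deformations \cite{Ahl60,KT80}. What we add is the observation that this one identity, taken at two radii, supplies every estimate in the Hu--Norton theorem, for every dual graph.

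\section{Plumbing Nodal Curves}\label{sec:notation}

We keep the notation of \cite{HN20} where possible. The vertices $v$ of the dual graph of $C$ index the components of the normalization $X=\bigsqcup_vC_v$. Its $2n$ oriented edges $e$ index the preimages $q_e$ of the nodes, $-e$ is the opposite edge, and $E_v:=\{e: q_e\in C_v\}$.

\subsection{Plumbing construction}
Each coordinate $z_e$ is centered at $q_e$ and is defined near the closed disc $V_e:=\{|z_e|\leq1\}$. These discs are pairwise disjoint. This can always be arranged by replacing $z_e$ and $s_e$ by $\lambda z_e$ and $\lambda^2s_e$ for a fixed large $\lambda$, which changes neither the surface nor the differentials defined below.

\begin{df}[Plumbing]
Let $s_e=s_{-e}\in\CC$ satisfy $0<|s_e|<1$. Put
$$
U_e:=\{|z_e|<\sqrt{|s_e|}\},\qquad U:=\bigsqcup_eU_e,\qquad V:=\bigsqcup_eV_e,\qquad \hC:=X\setminus U,
$$
and $\hC_v:=\hC\cap C_v$. The \emph{seam} $\gamma_e:=\partial U_e$ is oriented counterclockwise. The surface $C_\us$ is obtained from $\hC$ by gluing each $\gamma_e$ to $\gamma_{-e}$ through the map $I_e:z_e\mapsto z_{-e}=s_e/z_e$. In $C_\us$ the two \emph{collars} $V_{\pm e}\setminus U_{\pm e}$ form one annulus $\{|s_e|\leq|z_e|\leq1\}$, on which $z_e$ is a holomorphic coordinate.
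\end{df}

\begin{notat}
We set $\|\theta\|_D^2:=\frac i2\int_D\theta\wedge\overline\theta$ for a holomorphic differential $\theta$ on a region $D$. We denote by $\calH$ the space of tuples $\psi=(\psi_e)$, where $\psi_e$ is a holomorphic differential on a neighborhood of $V_e$. If $\psi_e=d\sum_{j\geq1}a_{e,j}z_e^j$, then integration in polar coordinates gives
\begin{equation}\label{norms}
\|\psi\|_U^2=\pi\sum_{e,j}j\,|a_{e,j}|^2|s_e|^j,\qquad
\|\psi\|_V^2=\pi\sum_{e,j}j\,|a_{e,j}|^2 .
\end{equation}
\end{notat}

\subsection{Jump problem}
A \emph{stable differential} $\Omega=\{\Omega_v\}$ is a meromorphic differential on $X$ whose poles are simple and lie among the $q_e$, with residues $r_e=-r_{-e}$. Its holomorphic parts $\xi_e^{(0)}:=\Omega-r_e\,dz_e/z_e$ form an element $\xi^{(0)}$ of $\calH$.

\begin{df}[Jump problem]
A \emph{solution to the jump problem for $\Omega$} is a differential $\eta=\{\eta_v\}$, holomorphic in the interior of $\hC$ and continuous up to the seams, such that
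$$
\eta-I_e^*\eta=-(\Omega-I_e^*\Omega)\qquad\text{on every }\gamma_e .
$$
\end{df}

By Morera's theorem, this says exactly that $\Omega_\us:=\Omega+\eta$ is a holomorphic differential on $C_\us$.

\subsection{$A$-normalization}\label{subsec:ANorm}
On each $C_v$ fix simple closed curves that avoid $V$ and represent a canonical homology basis, the $A$-curves being pairwise disjoint.

\begin{df}
A differential on $\hC$ is \emph{$A$-normalized} if its periods over these $A$-curves and over the seams vanish.
\end{df}

Let $\Lambda\subset H_1(C_\us,\ZZ)$ be the span of the $A$-curves and the seams. The seams belonging to a spanning tree of the dual graph are integer combinations of the other seams. Discarding them leaves $g(C_\us)$ disjoint simple closed curves with connected complement. Hence $\Lambda$ is the span of the $A$-cycles of a canonical homology basis of $C_\us$.

We use two standard facts about a compact Riemann surface $Y$ with a canonical homology basis \cite[\S III.2]{FK92}. The first is a case of Riemann's bilinear relation.
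\begin{itemize}
\item[(R1)] If a smooth closed complex $1$-form $\alpha$ on $Y$ has zero $A$-periods, then $\int_Y\alpha\wedge\overline\alpha=0$.
\item[(R2)] There is exactly one holomorphic differential on $Y$ with any prescribed $A$-periods.
\end{itemize}

\section{The Variational Formula for a Stable Differential}\label{sec:main}

\subsection{The area theorem}
Both parts of Theorem~\ref{thm_intro} rest on the following lemma.

\begin{lm}\label{area}
Let $\theta$ be an $A$-normalized holomorphic differential on $\hC$. Suppose that $\theta=I_e^*\psi_{-e}+\zeta_e$ on every collar $V_e\setminus U_e$, where $\psi,\zeta\in\calH$. Then
\begin{gather}
\|\theta\|_{\hC}^2=\|\psi\|_U^2-\|\zeta\|_U^2,\label{identity}\\
\|\zeta\|_U\leq|\us|\,\|\psi\|_U,\qquad \|\zeta\|_V\leq|\us|\,\|\psi\|_V.\label{contraction}
\end{gather}
\end{lm}

\begin{proof}
Write $\psi_e=d\sum_{j\geq1}a_{e,j}z_e^j$ and $\zeta_e=d\sum_{j\geq1}b_{e,j}z_e^j$. On the collar we have $\theta=dh_e$, where
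$$
h_e=\sum_{j\geq1}\bigl(a_{-e,j}\,s_e^j\,z_e^{-j}+b_{e,j}\,z_e^j\bigr).
$$
Extend each $h_e$ to a smooth function on $V_e$. This extends $\theta$ to a smooth closed form on $X$ with zero $A$-periods, so $\int_X\theta\wedge\overline\theta=0$ by (R1).

Let $D=\bigsqcup_e\{|z_e|<\rho_e\}$, where $\sqrt{|s_e|}\leq\rho_e\leq1$. For integers $j$ and $l$, the integral $\frac i2\oint_{|z|=\rho}z^j\,d\overline z^{\,l}$ equals $\pi j\rho^{2j}$ if $j=l$ and vanishes otherwise. Stokes' theorem on $D$ therefore gives
\begin{equation}\label{green}
\begin{split}
\|\theta\|_{X\setminus D}^2&=-\frac i2\sum_e\oint_{|z_e|=\rho_e}h_e\,d\overline{h_e}\\
&=\pi\sum_{e,j}j\Bigl(|a_{-e,j}|^2\,|s_e|^{2j}\rho_e^{-2j}-|b_{e,j}|^2\rho_e^{2j}\Bigr).
\end{split}
\end{equation}
For $\rho_e=\sqrt{|s_e|}$ this is \eqref{identity}, by \eqref{norms} and $s_e=s_{-e}$. For $\rho_e=1$ we use only that the left side is nonnegative, and obtain
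$$
\|\zeta\|_V^2\leq\pi\sum_{e,j}j\,|a_{e,j}|^2|s_e|^{2j}\leq|\us|\,\|\psi\|_U^2 .
$$
Both inequalities \eqref{contraction} follow, since $\|\cdot\|_U^2\leq|\us|\,\|\cdot\|_V^2$ on $\calH$ by \eqref{norms}.
\end{proof}

\subsection{The $A$-normalized solution and its norm}

\begin{thm}\label{main}
Let $\Omega$ be a stable differential on $C$, and let $0<|s_e|<1$ for all $e$. The jump problem for $\Omega$ has a unique $A$-normalized solution $\eta$, and
\begin{equation}\label{twosided}
\kappa^{-1}\|\xi^{(0)}\|_U^2\leq\|\eta\|_{\hC}^2\leq\kappa\,\|\xi^{(0)}\|_U^2,
\qquad\text{where }\kappa:=\frac{1+|\us|}{1-|\us|}.
\end{equation}
In the notation \eqref{data}, for $|\us|\leq1/2$ and every $v$ we have
\begin{equation}\label{bound}
\|\eta_v\|_{\hC_v}\leq\sqrt{6\pi n}\;|\us|^{(1+m)/2}\,|\xi^{(0)}|_1 .
\end{equation}
As $\us\to0$, the holomorphic differential $\Omega_\us=\Omega+\eta$ on $C_\us$ converges to $\Omega_v$ uniformly on compact subsets of $C_v\setminus\{q_e:e\in E_v\}$.
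\end{thm}

\begin{proof}
{\bf Step 1.} We prove existence and uniqueness. Choose a smooth function $F$ on $X$ with $dF=\xi^{(0)}$ on $V$. The form $\sigma:=\Omega-dF$ equals $r_e\,dz_e/z_e$ on each collar. Since $r_{-e}=-r_e$ and $I_e^*(dz_{-e}/z_{-e})=-dz_e/z_e$, it is a smooth closed form on $C_\us$. It has the same periods as $\Omega$ over all closed curves in $\hC$. Thus $\eta$ is an $A$-normalized solution if and only if $\Omega_\us=\Omega+\eta$ is a holomorphic differential on $C_\us$ with the same periods as $\sigma$ on $\Lambda$. By (R2) there is exactly one such differential.

\smallskip
{\bf Step 2.} We prove the estimates. Expand $\Omega_\us$ in a Laurent series on the annulus $\{|s_e|\leq|z_e|\leq1\}$. The coefficient of $dz_e/z_e$ is $r_e$, because $\int_{\gamma_e}\eta=0$. Let $\xi_e$ be the sum of the terms in $d(z_e^j)$ with $j\geq1$, so that $\xi\in\calH$. Since $z_{-e}^j=s_e^jz_e^{-j}$, the terms in $d(z_e^{-j})$ add up to $I_e^*\xi_{-e}$. Subtracting $\Omega$, we find
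\begin{equation}\label{laurent}
\eta=I_e^*\xi_{-e}+\bigl(\xi_e-\xi_e^{(0)}\bigr)\qquad\text{on }V_e\setminus U_e .
\end{equation}
Put $x:=\|\xi\|_U$ and $y:=\|\xi-\xi^{(0)}\|_U$. Lemma~\ref{area} and the triangle inequality give
\begin{equation}\label{xy}
\|\eta\|_{\hC}^2=(x-y)(x+y),\qquad y\leq|\us|\,x,\qquad x-y\leq\|\xi^{(0)}\|_U\leq x+y .
\end{equation}
The middle inequality says that $x+y\leq\kappa\,(x-y)$, and \eqref{twosided} follows.

By the Schwarz lemma, $|\xi_e^{(0)}/dz_e|\leq|z_e|^m\,|\xi^{(0)}|_1$ on $V_e$. Integrating over the $2n$ discs $U_e$ gives $\|\xi^{(0)}\|_U^2\leq2\pi n\,|\us|^{1+m}\,|\xi^{(0)}|_1^2$. As $\kappa\leq3$ for $|\us|\leq1/2$, this proves \eqref{bound}. Finally, a compact set that avoids the $q_e$ has a fixed neighborhood contained in $\hC$ for all small $\us$. By \eqref{bound} and the mean value inequality, $\eta\to0$ uniformly on that set.
\end{proof}

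\begin{rmk}
The bound in \cite[Theorem~3.3]{HN20} is written as a strict inequality with a constant $M$. Any $M>\sqrt{6\pi n}$ will do, except when $\xi^{(0)}=0$, in which case $\eta=0$ and both sides are zero. This constant does not change when the pointed components $C_v$ vary in moduli. Taking all $|s_e|$ equal in \eqref{twosided} shows that the exponent in \eqref{bound} cannot be improved for all $v$ at once.
\end{rmk}

\subsection{The Cauchy kernels and the series}\label{subsec:series}
It remains to identify $\eta$ with the explicit differential of \cite{HN20}. Fix points $p_v\in C_v$ away from $V$ and from the $A$-curves. For $w$ near $V\cap C_v$, the \emph{Cauchy kernel} $K_v(z,w)$ is the normalized differential of the third kind in $z$: it has zero $A$-periods, and its only poles are simple poles at $w$ and $p_v$, with residues $\frac1{2\pi i}$ and $-\frac1{2\pi i}$. It is classical \cite[Chapters~I and~II]{Fay73} that $K_v$ is holomorphic in $(z,w)$ away from these poles, and that for $e,e'\in E_v$ its regular part
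$$
\bK_v(z_e,w_{e'}):=K_v(z_e,w_{e'})-\delta_{e,e'}\,\frac{dz_e}{2\pi i\,(z_e-w_e)}
$$
is holomorphic near $V_e\times V_{e'}$.

For $\psi\in\calH$ we define a differential $P\psi$ on the interior of $\hC$, and an element $T\psi$ of $\calH$, by
\begin{align*}
(P\psi)(z)&:=\sum_{e'\in E_v}\int_{w\in\gamma_{e'}}K_v(z,w)\,I_{e'}^*\psi_{-e'}(w) &&(z\in C_v\setminus\overline U),\\
(T\psi)_e(z_e)&:=\sum_{e'\in E_v}\int_{w\in\gamma_{e'}}\bK_v(z_e,w)\,I_{e'}^*\psi_{-e'}(w) &&(e\in E_v).
\end{align*}
The terms introduced in \cite[\S3.3]{HN20} are
\begin{equation}\label{terms}
\xi^{(k)}:=T^k\xi^{(0)},\qquad \eta^{(k)}:=P\xi^{(k-1)}\qquad(k\geq1),
\end{equation}
and the differential constructed there is $P\bigl(\sum_{k\geq0}\xi^{(k)}\bigr)$.

\begin{thm}\label{series}
In the setting of Theorem~\ref{main}, the series $\sum_{k\geq0}\xi^{(k)}$ converges in $L^2(V)$, hence locally uniformly in the interior of $V$. Its sum is the element $\xi$ of \eqref{laurent}, and $\eta=P\xi$. Moreover, for every $N\geq0$,
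\begin{equation}\label{remainder}
\Bigl\|\eta-\sum_{k=1}^N\eta^{(k)}\Bigr\|_{\hC}\leq\frac{|\us|^N}{1-|\us|}\,\|\xi^{(0)}\|_U .
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 1.} We check that Lemma~\ref{area} applies to $P\psi$ for every $\psi\in\calH$. In the coordinate $z_e$ we have $I_e^*\psi_{-e}=f(w)\,dw$, where $f$ is holomorphic for $|w|>|s_e|$ and is $O(w^{-2})$ at infinity. Hence $\int_{\gamma_e}f\,dw=0$, so $P\psi$ has no pole at $p_v$. Cauchy's formula for the exterior of $\gamma_e$ gives $\frac1{2\pi i}\int_{\gamma_e}\frac{f(w)\,dw}{z_e-w}=f(z_e)$ for $|z_e|>\sqrt{|s_e|}$, and so
\begin{equation}\label{local}
P\psi=I_e^*\psi_{-e}+(T\psi)_e\qquad\text{on }V_e\setminus\overline{U_e}.
\end{equation}
In particular $P\psi$ extends holomorphically to the seams and has zero periods over them. Its periods over the $A$-curves vanish because those of $K_v$ do. The lemma thus applies with $\theta=P\psi$ and $\zeta=T\psi$.

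\smallskip
{\bf Step 2.} We identify $\eta$. By \eqref{laurent} and \eqref{local}, the difference $\eta-P\xi$ agrees on the collars with $\xi-\xi^{(0)}-T\xi\in\calH$. Together they form a holomorphic differential on $X$ with zero $A$-periods, which vanishes by (R2). Therefore
$$
\eta=P\xi,\qquad \xi=\xi^{(0)}+T\xi .
$$
Iterating the second equation, we get
$$
\xi-\sum_{k=0}^{N-1}\xi^{(k)}=T^N\xi,\qquad \eta-\sum_{k=1}^N\eta^{(k)}=PT^N\xi .
$$
By Lemma~\ref{area}, $\|T^N\xi\|_V\leq|\us|^N\|\xi\|_V\to0$, and $\|PT^N\xi\|_{\hC}\leq\|T^N\xi\|_U\leq|\us|^N\|\xi\|_U$. Since $(1-|\us|)\,\|\xi\|_U\leq\|\xi^{(0)}\|_U$ by \eqref{xy}, this proves \eqref{remainder}.
\end{proof}

This completes the proof of Theorem~\ref{thm_intro}. Hu and Norton also note that the solution is analytic in $\us$. This too holds on the whole polydisc.

\begin{cor}\label{analytic}
The differential $\eta(z)$ is holomorphic in $(z,\us)$ on the set where $|\us|<1$ and $z$ lies outside the discs $\{|z_e|\leq\sqrt{|s_e|}\}$, and it extends holomorphically across the hyperplanes $s_e=0$.
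\end{cor}

\begin{proof}
Write $\psi_e=\tilde\psi_e\,dz_e$, so that $I_e^*\psi_{-e}(w)=-s_e\,\tilde\psi_{-e}(s_e/w)\,w^{-2}dw$. In the definition of $T$ we may move each seam to the unit circle. The resulting formula makes sense for all $|\us|<1$, and shows by induction that $\xi^{(k)}_e$ is holomorphic in $(z_e,\us)$. The bound $\|\xi^{(k)}\|_V\leq|\us|^k\|\xi^{(0)}\|_V$ from \eqref{contraction} persists by continuity when some $s_e$ vanish. Hence $\sum_k\xi_e^{(k)}$ converges locally uniformly on $\{|z_e|<1,\ |\us|<1\}$, and its sum is holomorphic there. Near any given $(z,\us)$, the seams in $\eta=P\xi$ can be replaced by slightly larger fixed circles, and the claim follows.
\end{proof}

\end{document}
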